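\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
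\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}

\begin{document}

\title[Congruence formulas for affine oriented matroids]{Congruence and determinant formulas for the inverse Varchenko matrix on bounded topes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhardt and Mautner computed the determinant of the bounded block of the inverse Varchenko matrix of a real affine arrangement. We determine this symmetric matrix up to congruence, for every affine oriented matroid. Its sum with one explicit diagonal matrix is carried to another by a change of basis of determinant one. The congruence class is a valuative and complete invariant of the underlying connected matroid. We also extend the determinant formula to local systems of any rank on oriented matroids. The trivial local system gives Lam's determinant conjecture in full. The proofs rest on a triangular factorization of the Varchenko matrix and on Milnor's description of the Witt ring of a rational function field.
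\end{abstract}
\maketitle

\section{Introduction}
\subsection{The bounded block and two diagonal matrices}
Let $\M$ be a loopless oriented matroid of rank $r+1$ on $E=E_0\sqcup\{0\}$, with underlying matroid $M$, and put $n=|E|$. Write $\cT$ for its topes, $\cF$ for those with sign $+$ at $0$, and $\cB\subseteq\cF$ for the bounded ones. For an essential arrangement in $\RR^r$ whose hyperplane at infinity is labelled $0$, the sets $\cF$ and $\cB$ are the chambers and the bounded chambers.

Take variables $b_i$ for $i\in E$. Put $b_A=\prod_{i\in A}b_i$ and $A^c=E\setminus A$, and let $\Sep(P,Q)$ be the set on which the topes $P$ and $Q$ differ. A set of topes used as a superscript selects a principal submatrix.

\begin{definition}
The \emph{Varchenko matrix} \cite{Var} is $V=V_\M=(b_{\Sep(P,Q)})_{P,Q\in\cT}$. The \emph{bounded block} is the symmetric matrix
\[
 B=B(\M,0)=\bigl((V^{\cF})^{-1}\bigr)^{\cB}.
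\]
\end{definition}

Up to the sign $(-1)^r$, this is the matrix of Lam's twisted Betti intersection form on bounded topes; see \cite[Section 3.1]{EM26}. For $\varnothing\ne A\subsetneq E$, let
\[
 w_A=\beta(M|A)\,\beta(M/A),\qquad
 g_A=\begin{cases}(1-b_A^2)^{-1},&0\notin A,\\ 1-b_{A^c}^2,&0\in A,\end{cases}
\]
where $\beta$ is the beta invariant. Note that $w_A=0$ unless $A$ is a flat. In this normalization, Lam's conjecture \cite[Conjecture 8.10]{Lam} reads
\begin{equation}\label{eq:Lam}
 \det B=\prod_{\varnothing\ne A\subsetneq E}g_A^{w_A}.
\end{equation}
The main theorem of Eberhardt and Mautner \cite{EM26} is \eqref{eq:Lam} for realizable $\M$. Their proof goes through period integrals. We compute the form $B$ itself, with no realizability assumption, in terms of the following matrices.

\begin{definition}\label{def:D}
Let $n\ge2$. Given an ordering $e_1,\dots,e_n$ of $E$, put $I_j=\{e_1,\dots,e_j\}$ and
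\[
 t_j=g_{I_{j-1}}\,g_{\{e_j\}}\,g_{I_j^c}\quad(2\le j\le n-1),\qquad t_J=\prod_{j\in J}t_j.
\]
Let $C$ be a chain, possibly empty, of proper nonempty cyclic flats of $M$. Choose any ordering in which the members of $C$ are initial segments. Let $D_C$ be the diagonal matrix with entries $t_J$, where
\begin{equation}\label{eq:J}
 J\subseteq\{2,\dots,n-1\},\qquad |J|=r,\qquad
 \#\{j\in J\mid j\le|F|\}\ge\rk F\quad\text{for all }F\in C.
\end{equation}
Let $D_+$ and $D_-$ be the direct sums of the $D_C$ with $|C|$ even and odd, respectively.
\end{definition}

If $A$ and $A'$ are the two sets among $I_{j-1},\{e_j\},I_j^c$ that avoid $0$, then
\[
 t_j=\frac{1-b_A^2b_{A'}^2}{(1-b_A^2)(1-b_{A'}^2)}.
\]
This is the bounded block of two points on a line with weights $b_A$ and $b_{A'}$.

\subsection{Congruence formulas}
Fix a field $k$ of characteristic different from $2$, and an element $\delta$ of its algebraic closure with $\delta^2\in k^\times$. Substitute
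\[
 b_i=\frac{1-\delta u_i}{1+\delta u_i},\qquad\text{and put}\qquad \FF=k(u_i\mid i\in E_0).
\]
The basic case is $\delta=1$, where $\FF=k(b_i\mid i\in E_0)$. For $k=\QQ$ and $\delta=\sqrt{-1}$, the elements of $\FF$ are real when all $|b_i|=1$, so this case controls the form at unitary weights.

\begin{theorem}\label{thm:main}
For every affine oriented matroid with $n\ge2$ there is a matrix $X$ over $\FF$ such that
\begin{equation}\label{eq:main}
 X^{\T}\,(B\oplus D_-)\,X=D_+,\qquad \det X=1.
\end{equation}
\end{theorem}

By Witt cancellation, \eqref{eq:main} determines $B$ up to a congruence of determinant one. It therefore gives the determinant together with every other invariant of the quadratic form.

We also find all linear relations among these forms. We will see that $\delta^rB$ has entries in $\FF$. Let
\[
 h(\M,0)=[\delta^rB]\in\GW(\FF)
\]
be its class in the Grothendieck--Witt ring. For $x\in\RR^E$, put $x_A=\sum_{i\in A}x_i$. Call $x$ \emph{generic} if $E$ is the only nonempty set $A$ with $x_A\in\ZZ$. Let $\one_M$ be the indicator function of the base polytope of $M$, restricted to generic points.

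\begin{theorem}\label{thm:relations}
Let $\M_1,\dots,\M_s$ be oriented matroids on $E$, and let $m_1,\dots,m_s\in\ZZ$. If $\sum_jm_j\one_{M_j}=0$, then
\[
 \sum_jm_j\,h(\M_j,0)=0\qquad\text{and}\qquad\prod_j\det B(\M_j,0)^{m_j}=1.
\]
For $k=\QQ$ and $n\ge2$, the first of these equations implies $\sum_jm_j\one_{M_j}=0$. In particular, two nonempty bounded blocks on $E$ are congruent over $\QQ(b_i\mid i\in E_0)$ if and only if the underlying matroids are equal.
\end{theorem}

\begin{example}
The determinant is a strictly weaker invariant. Let $M$ have rank three and consist of two disjoint three-point lines $A$ and $A^c$. Their factors in \eqref{eq:Lam} cancel, leaving $\det B=\prod_{i\in E}g_{\{i\}}^2$. The ten choices of $\{A,A^c\}$ thus give ten pairwise noncongruent matrices with the same determinant.
\end{example}

\begin{remark}
The formula for $\det V$ is due to Varchenko \cite{Var} for arrangements and to Hochst\"attler--Welker \cite{HW} for oriented matroids. Diagonal forms of $V$ under independent row and column operations are studied in \cite{OZ}; that equivalence forgets the quadratic form. Valuativity of products of beta invariants appears in \cite{LRS}. We know of no earlier computation of the congruence class of $B$, even for arrangements.
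\end{remark}

\subsection{Determinants with local coefficients}
A \emph{local system} $L$ on $\M$ consists of finite-dimensional $k$-vector spaces $L_P$ for $P\in\cT$, and isomorphisms $\phi_{QP}\colon L_P\to L_Q$ such that
\begin{equation}\label{eq:taut}
 \phi_{RQ}\phi_{QP}=\phi_{RP}\qquad\text{whenever }\Sep(P,Q)\cap\Sep(Q,R)=\varnothing.
\end{equation}
For an arrangement, this is the description by the Deligne groupoid of a local system on the complement of the complexified cone; see \cite[Section 7]{Yos}. Let $V_L$ be the block matrix with $(Q,P)$-block $\Phi_{QP}=b_{\Sep(P,Q)}\phi_{QP}$, and put $B_L=((V_L^{\cF})^{-1})^{\cB}$.

For flats $F\subsetneq K$, choose a tope $P$ that has faces with zero sets $F$ and $K$. Let $Q$ be the tope obtained by reversing its signs on $K\setminus F$, and put
\[
 p_{F,K}=\det\bigl(1-b_{K\setminus F}^2\,\phi_{PQ}\phi_{QP}\bigr).
\]
This polynomial does not depend on $P$ (Lemma~\ref{lem:gates}). Let $\cL$ be the set of flats, and $\cL_0$ the set of those containing $0$.

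\begin{theorem}\label{thm:local}
For every local system on an affine oriented matroid,
\[
 \det B_L=\frac{\displaystyle\prod_{F\in\cL_0\setminus\{E\}}p_{F,E}^{\,w_F}}
 {\displaystyle\prod_{F\in\cL\setminus(\cL_0\cup\{\varnothing\})}p_{\varnothing,F}^{\,w_F}}.
\]
In particular, \eqref{eq:Lam} holds for all affine oriented matroids.
\end{theorem}

The monodromy of $L$ need not be abelian.

\subsection{Outlook}
Two natural strengthenings of Theorem~\ref{thm:main} are false. One cannot always diagonalize $B$ alone with products of the $g_A$ as entries (Proposition~\ref{prop:K4}). One also cannot attach to every matroid a matrix satisfying \eqref{eq:main} (Example~\ref{ex:Fano}).

We leave two questions open. Our proof gives no formula for $X$, and we do not know whether its denominators can be restricted to the binomials $1-b_A^2$ when $\delta=1$. For local systems of higher rank we obtain only the determinant, and not the congruence class in the self-dual case.

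\subsection{Structure}
Section~\ref{sec:background} gathers facts on topes and quadratic forms. In Section~\ref{sec:factor} we factor the Varchenko matrix and prove Theorem~\ref{thm:local}. Section~\ref{sec:residues} derives a deletion--contraction formula for $h(\M,0)$, from which Theorems~\ref{thm:relations} and~\ref{thm:main} follow in Section~\ref{sec:proofs}. Specializations and counterexamples are in Section~\ref{sec:special}.

\section{Oriented matroids and quadratic forms}\label{sec:background}
\subsection{Conventions}
We follow \cite{BLSWZ} and allow parallel elements. For a covector $G$, write $z(G)$ for its zero set and $G\circ G'$ for composition. Topes are the covectors without zero entries. Thus a minor with a loop has no topes, and its matrices are empty. The empty oriented matroid has one tope. We write $\tau(M)=|\cT|$.

A tope $P\in\cF$ is bounded if no nonzero covector $G\le P$ has $G(0)=0$. There are $\beta(M)$ such topes \cite[Proposition 3.5]{Lam}. For nonempty $M$, we have $\beta(M)\ne0$ exactly when $M$ is connected and is not a loop. If $e$ is neither a loop nor a coloop, then $\beta(M)=\beta(M\setminus e)+\beta(M/e)$ \cite{Crapo}.

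Let $K$ be a flat and $P''$ a tope of $\M/K$. The covectors of $\M$ above $(0,P'')$ are the pairs $(G',P'')$ with $G'$ a covector of $\M|K$. In this way $\cT(\M|K)\times\cT(\M/K)$ is the set of topes having a face with zero set $K$.

\subsection{Two lemmas on topes}
For $P\in\cT$, let $K(P)\in\cL_0$ be the zero set of the largest covector $G\le P$ with $G(0)=0$. Sorting topes by this covector is also a step in \cite{DH,HW}. We write $\pm\cB=\cB\cup(-\cB)$.

\begin{lemma}\label{lem:partition}
Let $K\in\cL_0$ and $P\in\cT$.
\begin{enumerate}
\item[(a)] If $P\in\cT(\M|K)\times\cT(\M/K)$, then $K(P)\subseteq K$.
\item[(b)] If $P|_K\in\pm\cB(\M|K)$, then $K(P)\supseteq K$.
\item[(c)] The topes with $K(P)=K$ form the set $\pm\cB(\M|K)\times\cT(\M/K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the covector defining $K(P)$. In (a), $P=(P',P'')$ and $G\ge(0,P'')$. In (b), $G|_K$ lies below $P|_K$ and vanishes at $0$, so it is zero. This gives one inclusion in (c). Conversely, if $K(P)=K$, then $G=(0,P'')$ and $P=(P',P'')$. A nonzero $G'\le P'$ vanishing at $0$ would give the larger covector $(G',P'')$.
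\end{proof}

Counting topes gives
\begin{equation}\label{eq:count}
 \tau(M)=2\sum_{K\in\cL_0}\beta(M|K)\,\tau(M/K).
\end{equation}
The next lemma is the Witt identity, which Aguiar and Mahajan \cite{AM} use in their treatment of the Varchenko determinant.

\begin{lemma}\label{lem:signs}
For topes $P,Q$, the sum of $(-1)^{\rk z(G)}$ over the covectors $G$ with $G\circ P=Q$ is $1$ if $Q=-P$, and $0$ otherwise.
\end{lemma}
\begin{proof}
The condition says that $G\le Q$ and $z(G)\subseteq\Sep(Q,-P)$. The face lattice of $Q$ is Eulerian \cite[Corollary 4.3.8]{BLSWZ}, so the summand is $\mu(G,Q)$. If $Q=-P$, only $G=Q$ occurs. If $Q=P$, the whole lattice occurs and the sum is zero. Otherwise, the occurring $G\ne Q$ form a filter in the proper part of the lattice, with contractible order complex \cite[Lemma 4.3.11]{BLSWZ}. By Hall's chain formula they contribute minus its Euler characteristic. This cancels the term $G=Q$.
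\end{proof}

\subsection{Witt rings}
For a symmetric matrix $H$ over a field, $[H]$ denotes the class in $\GW$ of its nondegenerate part. If $Z$ has independent columns, then $[ZHZ^{\T}]=[H]$. Consequently $[H_1+H_2]=[H_1]+[H_2]$ when the column spaces of $H_1$ and $H_2$ meet trivially. Invertible matrices with equal classes are congruent. A class is determined by its rank and its image in the Witt ring $\W$.

Let $\cO\ni\frac12$ be a discrete valuation ring with uniformizer $\varpi$. The residue homomorphisms $\partial^1,\partial^2$ map the Witt group of its fraction field to that of its residue field. For a unit $c$ with residue $c_0$,
\[
 \partial^1\langle c\rangle=\partial^2\langle c\varpi\rangle=\langle c_0\rangle,\qquad
 \partial^2\langle c\rangle=\partial^1\langle c\varpi\rangle=0.
\]

\begin{theorem}[{Milnor \cite[Theorem 5.3]{Milnor}}]\label{thm:Milnor}
Let $\FF'$ be a field of characteristic different from $2$. A class in $\W(\FF'(u))$ comes from $\W(\FF')$ if and only if $\partial^2$ kills it at every maximal ideal of $\FF'[u]$.
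\end{theorem}

\begin{lemma}\label{lem:DVR}
Let $H$ be symmetric, with $\varpi H$ defined over $\cO$. Suppose that $HH'H=H$ for a matrix $H'$ over an unramified extension of $\cO$. Then
\[
 H=U^{\T}(\varpi^{-1}H_1\oplus H_0\oplus0)\,U
\]
with $U,H_0,H_1$ invertible over $\cO$. In particular, $\partial^2[H]=[\varpi H\bmod\varpi]$.
\end{lemma}
\begin{proof}
Symmetric matrices over $\cO$ can be diagonalized by a congruence over $\cO$, so assume that $H$ is diagonal. The inverse of each nonzero diagonal entry is then an entry of $H'$. Such an entry of $H$ therefore has valuation $0$ or $-1$.
\end{proof}

\section{A triangular factorization and the determinant}\label{sec:factor}
In this section $L$ is a local system and $V=V_L$. For $\mathcal S\subseteq\cT$, let $L_{\mathcal S}$ be the sum of the $L_P$ over $P\in\mathcal S$, with scalars extended to $k(b_i\mid i\in E)$. Each $V^{\mathcal S}$ is invertible, since it is the identity at $b=0$. The same holds for $B_L$.

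\subsection{Projections}
For a covector $G$, define operators $\pi_G$ and $\Theta$ on $L_{\cT}$ by
\[
 \pi_G|_{L_P}=\Phi_{G\circ P,P},\qquad\Theta|_{L_P}=\Phi_{-P,P}.
\]
Lemma~\ref{lem:signs} says that
\begin{equation}\label{eq:antipode}
 \sum_G(-1)^{\rk z(G)}\pi_G=\Theta.
\end{equation}

\begin{lemma}\label{lem:gates}
The polynomials $p_{F,K}$ are well defined, $\Theta$ commutes with $V$, and
\begin{equation}\label{eq:gate}
 (V\pi_Gx)_Q=\Phi_{Q,G\circ Q}\,(Vx)_{G\circ Q}\qquad(x\in L_{\cT},\ Q\in\cT).
\end{equation}
\end{lemma}
\begin{proof}
Put $A=K\setminus F$, and write $P^A$ for $P$ with its signs on $A$ reversed. The topes allowed in the definition of $p_{F,K}$ form the product $\cT(\M|F)\times\cT((\M|K)/F)\times\cT(\M/K)$. We claim that any two of them satisfy
\[
 \Phi_{Q^AP^A}\Phi_{P^AP}=\Phi_{Q^AQ}\Phi_{QP}.
\]
If $\Sep(P,Q)$ avoids $A$, both sides are $\Phi_{Q^AP}$ by \eqref{eq:taut}. If $\Sep(P,Q)\subseteq A$, both are $\Phi_{Q^AP^A}\Phi_{P^AQ}\Phi_{QP}$. The general case is a composite of these two. Hence $\phi_{PP^A}\phi_{P^AP}$ and $\phi_{QQ^A}\phi_{Q^AQ}$ are conjugate. For $A=E$, the claim says that $V\Theta=\Theta V$.

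The set $\Sep(G\circ P,G\circ Q)$ lies in $z(G)$, while $\Sep(P,G\circ P)$ and $\Sep(Q,G\circ Q)$ avoid $z(G)$. So on $L_P$ both sides of \eqref{eq:gate} equal $\Phi_{Q,G\circ Q}\Phi_{G\circ Q,G\circ P}\Phi_{G\circ P,P}$.
\end{proof}

For $v\in L_{\cB}$, let $y(v)$ be the unique vector in $v+L_{\cF\setminus\cB}$ such that $Vy(v)$ vanishes on $\cF\setminus\cB$. The component of $Vy(v)$ on $\cB$ is then $B_L^{-1}v$. The key point is that its component on $-\cF$ is just as simple.

\begin{lemma}\label{lem:y}
For $v\in L_{\cB}$, we have $Vy(v)=(1+(-1)^r\Theta)B_L^{-1}v$.
\end{lemma}
\begin{proof}
Write $y=y(v)$. Suppose that $G\ne0$ and $G(0)=0$. Then $G\circ Q\in\cF\setminus\cB$ for all $Q\in\cF$. Thus $\pi_Gy\in L_{\cF}$, and \eqref{eq:gate} gives $V^{\cF}\pi_Gy=0$. Hence $\pi_Gy=0$. Applying \eqref{eq:antipode} to $y$ and taking the component in $L_{\cF}$, we obtain
\[
 \sum_{G(0)=+}(-1)^{\rk z(G)}\pi_Gy=(-1)^ry.
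\]
Let $Q\in\cF$. The condition $G(0)=+$ is equivalent to $G\circ(-Q)\in\cF$. By \eqref{eq:gate} and Lemma~\ref{lem:signs},
\[
 (-1)^r(Vy)_{-Q}=\sum_{G(0)=+}(-1)^{\rk z(G)}\Phi_{-Q,G\circ(-Q)}(Vy)_{G\circ(-Q)}
 =\Phi_{-Q,Q}(Vy)_Q.\qedhere
\]
\end{proof}

Extend $y$ to $L_{\pm\cB}=L_{\cB}\oplus\Theta L_{\cB}$ by $y(\Theta v)=\Theta y(v)$. Since $\Theta$ commutes with $V$, the map $v\mapsto Vy(v)$ is an endomorphism of $L_{\pm\cB}$, with matrix
\begin{equation}\label{eq:top}
 \begin{pmatrix}1&(-1)^r\Theta^2\\(-1)^r&1\end{pmatrix}
 \begin{pmatrix}B_L^{-1}&0\\0&B_L^{-1}\end{pmatrix}.
\end{equation}
Its determinant is $p_{\varnothing,E}^{\beta(M)}(\det B_L)^{-2}$.

\subsection{The factorization}
Let $K\in\cL_0$. A tope $P''$ of $\M/K$ gives a local system $L(-,P'')$ on $\M|K$. A tope $P'$ of $\M|K$ gives a local system $L(P',-)$ on $\M/K$. By \eqref{eq:taut}, the maps $\phi$ identify these systems for different $P''$, and likewise for different $P'$. We denote them by $L|K$ and $L/K$.

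Define an operator $Y$ on $L_{\cT}$ as follows. If $P=(P',P'')$ has $K(P)=K$, then $Y|_{L_P}$ is the map $y$ for $\M|K$ and $L(-,P'')$. This makes sense by Lemma~\ref{lem:partition}(c). We group the topes into blocks according to $K(P)$.

\begin{proposition}\label{prop:factor}
Let $v$ lie in the block $K$. Then $Yv-v$ is supported on blocks $K'\subsetneq K$, and $VYv$ is supported on blocks $K'\supseteq K$. The diagonal block of $VY$ at $K$ is the product of two maps: a sum of $2\beta(M|K)$ copies of $V_{L/K}$, and a sum of $\tau(M/K)$ copies of the map \eqref{eq:top} for $L|K$.
\end{proposition}
\begin{proof}
Take $v\in L_{(P',P'')}$. The first assertion follows from Lemma~\ref{lem:partition}(a) and (c). Apply \eqref{eq:gate} with $G=(0,P'')$. Since $\pi_G$ fixes $Yv$, it gives
\[
 (VYv)_Q=\Phi_{Q,(Q|_K,P'')}\,(VYv)_{(Q|_K,P'')}.
\]
The last factor is computed in $\M|K$. By Lemma~\ref{lem:y}, it vanishes unless $Q|_K\in\pm\cB(\M|K)$, and in that case $K(Q)\supseteq K$ by Lemma~\ref{lem:partition}(b). For $K(Q)=K$, the displayed formula is the asserted product.
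\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $d_K=\det B_{L|K}$. Proposition~\ref{prop:factor} gives $\det Y=1$ and
\begin{equation}\label{eq:detV}
 \det V_L=\prod_{K\in\cL_0}\bigl(p_{\varnothing,K}^{\beta(M|K)}d_K^{-2}\bigr)^{\tau(M/K)}\,(\det V_{L/K})^{2\beta(M|K)}.
\end{equation}
We first deduce Varchenko's formula with local coefficients:
\begin{equation}\label{eq:Varchenko}
 \det V_L=\prod_{\varnothing\ne F\in\cL}p_{\varnothing,F}^{\beta(M|F)\tau(M/F)}.
\end{equation}
Neither $d_K$ nor $V_{L/K}$ involves $b_0$. So by \eqref{eq:detV}, the ratio of the two sides of \eqref{eq:Varchenko} is independent of $b_0$. Any element of $E$ can play the role of $0$. The ratio is therefore constant, and it equals $1$ at $b=0$.

Now insert \eqref{eq:Varchenko}, for $L$ and for its contractions, into \eqref{eq:detV}. With $F$ and $K$ ranging over flats, this gives
\[
 \prod_{K\in\cL_0}d_K^{2\tau(M/K)}
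 =\prod_{0\in F\subsetneq K}p_{F,K}^{2\beta(M|F)\beta((M|K)/F)\tau(M/K)}
 \prod_{0\notin F\ne\varnothing}p_{\varnothing,F}^{-\beta(M|F)\tau(M/F)}.
\]
Expand $\tau(M/F)$ in the last product by \eqref{eq:count}. The right side becomes $\prod_{K\in\cL_0}\tilde d_K^{\,2\tau(M/K)}$, where $\tilde d_K$ is the value that the theorem predicts for $d_K$. By induction on $n$, we have $d_K=\tilde d_K$ for $K\ne E$. Hence $d_E^2=\tilde d_E^{\,2}$. Both $d_E$ and $\tilde d_E$ equal $1$ at $b=0$, so they agree.
\end{proof}

\section{Residues of the bounded block}\label{sec:residues}
From now on $L$ is trivial of rank one. Then $V$ is symmetric and $\Theta=b_E\iota$, where $\iota P=-P$. Matrices indexed by a subset of $\cT$ are extended by zero.

Let $f\mapsto\bar f$ be the involution of $k(b)$ that inverts every $b_i$. If $\bar f=(-1)^mf$, then $\delta^mf\in k(u)$. This is clear when $\delta\in k$. Otherwise it holds because the Galois conjugation $\delta\mapsto-\delta$ over $k(u)$ inverts every $b_i$.

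\subsection{An orthogonal splitting}
\begin{proposition}\label{prop:split}
The matrix $Y$ does not involve $b_0$, and
\[
 Y^{\T}VY=\bigoplus_{K\in\cL_0}
 \begin{pmatrix}1&\pm b_K\\\pm b_K&1\end{pmatrix}\otimes B(\M|K,0)^{-1}\otimes V_{\M/K},
\]
with sign $(-1)^{\rk K-1}$. Moreover, $\overline{y(P)}=y(P)$ for $P\in\cB$, and $\bar B=(-1)^rB$.
\end{proposition}
\begin{proof}
The first assertion holds because $V^{\cF}$ does not involve $b_0$ and $y(-P)=\iota y(P)$. By Proposition~\ref{prop:factor}, $Y^{\T}VY$ is block triangular with the same diagonal blocks as $VY$. Being symmetric, it is block diagonal.

For $y=y(P)$ and $Q\in\cF$, Lemma~\ref{lem:y} gives
\[
 b_E(\bar Vy)_Q=(Vy)_{-Q}=(-1)^rb_E(Vy)_Q.
\]
Hence $(V\bar y)_Q=(-1)^r\overline{(Vy)_Q}$. Taking $Q\notin\cB$ shows that $\bar y=y$. Taking $Q\in\cB$ then shows that $\bar B=(-1)^rB$.
\end{proof}

In particular, $h(\M,0)$ is defined. Using another element $e$ in place of $0$, we get a class $h(\M,e)$ over $k(u_i\mid i\ne e)$. For $\eps=\pm1$, put
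\[
 R^\eps_{\M}=(1-b_E^2)V^{-1}\big|_{b_E=\eps}.
\]
This matrix does not depend on a distinguished element. Parts (a) and (b) below are close to Lam's flag formula and to his description of the Betti form at $b_E=1$ \cite[Sections 8--9]{Lam}. Part (e) uses the degree filtration of Varchenko--Gelfand \cite{VG}.

\begin{lemma}\label{lem:R}
Write $R=R_\M^\eps$.
\begin{enumerate}
\item[(a)] The entries of $(1-b_E^2)V^{-1}$ are $k[b]$-linear combinations of products $\prod_{F\in C}(1-b_F^2)^{-1}$, where $C$ is a chain of proper nonempty flats. In particular, $R$ is defined.
\item[(b)] For each $e\in E$, after eliminating $b_e$, the matrix $\delta^rR$ has entries in $k(u_i\mid i\ne e)$ and class $h(\M,e)$.
\item[(c)] For $A\ne\varnothing$, we have $(1-b_A^2)V^{-1}|_{b_A=\eps}=R^\eps_{\M|A}\otimes V_{\M/A}^{-1}$.
\item[(d)] With $\vartheta=b_0\,\partial/\partial b_0$, we have $R(\vartheta V)R=-2R$ on $b_E=\eps$.
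\item[(e)] If $\M'$ is an oriented matroid on $E$ of rank at most $r$, then no nonzero vector in the column space of $R$ is supported on $\cT(\M')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $N_G$ be the inverse of the principal submatrix of $V$ on the topes above $G$. That submatrix is $V_{\M|z(G)}$. Formula \eqref{eq:gate} for $Q\ge G$ shows that $\pi_G=N_GV$. So \eqref{eq:antipode} gives
\[
 \bigl((-1)^{r+1}-b_E\iota\bigr)V^{-1}=-\sum_{G\ne0}(-1)^{\rk z(G)}N_G.
\]
Multiply by $(-1)^{r+1}+b_E\iota$ and use induction.

(b), (c) Invert Proposition~\ref{prop:split}, taking an element $e\in A$ as the distinguished element. The variable $b_e$ occurs only in the $2\times2$ matrices. Hence only the summand $K=A$ has a pole along $b_A=\eps$. For $A=E$ we find
\begin{equation}\label{eq:RZ}
 R=Z\,B(\M,e)\,Z^{\T},
\end{equation}
where $Z$ has the columns $y(P)-(-1)^r\eps\,\iota y(P)$ for the bounded topes $P$. We have $\bar Z=Z$, and the rows of $Z$ indexed by the bounded topes form an identity matrix. This proves (b). For a general flat $A$, the summand $K=A$ is the top summand for $\M|A$ tensored with $V_{\M/A}^{-1}$, which proves (c). If $A$ is not a flat, both sides of (c) vanish.

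(d) Put $N=(1-b_E^2)V^{-1}$. Apply $\vartheta$ to $VN=1-b_E^2$, multiply on the left by $N$, and set $b_E=\eps$.

(e) Since $VR=0$, a vector $x$ in the column space satisfies $\pi_Gx=N_GVx=0$ for all $G\ne0$. It suffices to show that these equations have no nonzero solution supported on $\cT(\M')$. Their coefficients are polynomials, so we may check this at one point of the irreducible hypersurface $b_E=\eps$. Choose a point with all $b_i=\pm1$. Rescaling each tope $P$ by $\prod_{P(i)=-}b_i$ reduces us to the case where all $b_i=1$.

Every set $A$ with $|A|\le r$ lies in $z(G)$ for some $G\ne0$. So the equations imply
\[
 \sum_Px_P\prod_{i\in A}P(i)=0\qquad\text{for }|A|\le r.
\]
A larger set $A$ is dependent in $\M'$, so some sign pattern $\sigma$ on $A$ occurs in no tope of $\M'$. On $\cT(\M')$, the relation $\prod_{i\in A}(1+\sigma(i)P(i))=0$ expresses the monomial of $A$ through smaller ones. Thus the monomials with $|A|\le r$ span all functions on $\cT(\M')$, and $x=0$.
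\end{proof}

\subsection{Residues along the walls}
Assume that $M$ is connected and $n\ge2$. Fix $e\in E_0$ and write $\FF=\FF'(u_e)$, where $\FF'=k(u_i\mid i\in E_0\setminus e)$. For $e\in A\subseteq E_0$ and $\eps=\pm1$, the equation $b_A=\eps$ defines a place of $\FF$, which we call a \emph{wall}. Its residue field is $\FF'$, because the equation has degree one in $b_e$ and is preserved by the involution. The wall $b_e=-1$ is the place $u_e=\infty$, and all other walls are finite places.

For nonempty $A\subseteq E_0$, put
\[
 c_A=\frac\delta2\cdot\frac{1+b_A^2}{1-b_A^2}\in\FF.
\]
We use $\varpi=c_A^{-1}$ as the uniformizer at $b_A=\eps$. For $e\in A\subseteq E_0$, put
\[
 \gamma_A=h(\M|A,e)\,h(\M/A,0)-h(\M/A^c,e)\,h(\M|A^c,0)\in\GW(\FF').
\]
This class has rank $w_A-w_{A^c}$.

\begin{proposition}\label{prop:residues}
The class $h=h(\M,0)$ has the following residues.
\begin{enumerate}
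\item[(a)] At a place of $\FF'(u_e)$ over $\FF'$ that is not a wall, $\partial^2h=0$.
\item[(b)] At the wall $b_A=\eps$, $\partial^2h=\gamma_A$.
\item[(c)] At the wall $b_e=1$, $\partial^1h=h(\M\setminus e,0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By \eqref{eq:RZ}, $B$ is a submatrix of $R^{+}_\M$. At such a place with $b_e\ne0,\infty$, it is regular by Lemma~\ref{lem:R}(a) and invertible by \eqref{eq:Lam}. At $b_e=0$ it is regular and invertible because $V$ is the identity at $b=0$. The case $b_e=\infty$ follows from $\bar B=(-1)^rB$.

(b) Let $\Sigma$ be the locus $b_A=b_{A^c}=\eps$ in the space of all $b_i$, $i\in E$. Let $\cO_\Sigma$ be the local ring at its generic point. For nonempty $F$, the function $1-b_F^2$ is a unit of $\cO_\Sigma$ unless $F\in\{A,A^c,E\}$. No chain contains both $A$ and $A^c$. So Lemma~\ref{lem:R}(a) gives
\begin{equation}\label{eq:fractions}
 (1-b_E^2)V^{-1}=\frac{N_1}{1-b_A^2}+\frac{N_2}{1-b_{A^c}^2}
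\end{equation}
with $N_1,N_2$ over $\cO_\Sigma$. Multiply by $1-b_A^2$, set $b_A=\eps$, and then set $b_{A^c}=\eps$. Lemma~\ref{lem:R}(c) shows that $N_1|_\Sigma=R^\eps_{\M|A}\otimes R^\eps_{\M/A}$. The same argument computes $N_2|_\Sigma$. On $b_E=1$ we have $1-b_{A^c}^2=-b_A^{-2}(1-b_A^2)$. Hence, for $H=\delta^rR^+_\M$, the matrix $\varpi H$ is regular at the wall and
\begin{equation}\label{eq:polar}
 \varpi H\equiv\delta^{r-1}\bigl(R^\eps_{\M|A}\otimes R^\eps_{\M/A}-R^\eps_{\M/A^c}\otimes R^\eps_{\M|A^c}\bigr)\pmod\varpi.
\end{equation}

Since $M$ is connected, $M/A^c$ has smaller rank than $M|A$. Lemma~\ref{lem:R}(e), applied to the first tensor factors, shows that the column spaces of the two terms meet trivially. By Lemma~\ref{lem:R}(b), the right side of \eqref{eq:polar} therefore has Witt class $\gamma_A$. Finally, $[H]=h$, and Lemma~\ref{lem:DVR} applies to $H$ by Lemma~\ref{lem:R}(d).

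(c) Take $A=\{e\}$ and $\eps=1$ above. Let $\Gamma$ be the $\cT\times\cT(\M\setminus e)$ incidence matrix of restriction of topes. Its columns are independent, and $V=\Gamma V_{\M\setminus e}\Gamma^{\T}$ at $b_e=1$. We have $R^+_{\M|e}=\bigl(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\bigr)$. So by Lemma~\ref{lem:R}(c), $V^{-1}\Gamma$ has no pole along $b_e=1$. Restricting the identity $V(V^{-1}\Gamma)=\Gamma$ gives
\[
 \Gamma^{\T}V^{-1}\Gamma\big|_{b_e=1}=V_{\M\setminus e}^{-1}.
\]
As $E\setminus e$ is not a flat, we may take $N_2=0$ in \eqref{eq:fractions}. Thus $(1-b_E^2)V^{-1}\Gamma$ is defined over $\cO_\Sigma$, and we may set $b_E=1$ and $b_e=1$ in either order. It follows that $H\Gamma$ is regular at the wall and that $\Gamma^{\T}H\Gamma\equiv\delta^rR^+_{\M\setminus e}$ modulo $\varpi$.

Decompose $H$ as in Lemma~\ref{lem:DVR}. By \eqref{eq:polar}, $H_1$ has size $\beta(M/e)$, so $H_0$ has size $\beta(M\setminus e)$. Let $\Gamma_1$ and $\Gamma_0$ be the blocks of rows of $U\Gamma$ corresponding to $H_1$ and $H_0$. Regularity of $H\Gamma$ forces $\Gamma_1\equiv0$. Hence
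\[
 \Gamma_0^{\T}H_0\Gamma_0\equiv\delta^rR^+_{\M\setminus e}\pmod\varpi.
\]
The rank of the right side is the size of $H_0$, so the rows of $\Gamma_0$ are independent modulo $\varpi$. Therefore $\partial^1h=[H_0\bmod\varpi]=h(\M\setminus e,0)$.
\end{proof}

\subsection{Deletion and contraction}
\begin{theorem}\label{thm:recursion}
If $M$ is connected and $e\in E_0$, then in $\GW(\FF)$
\begin{equation}\label{eq:recursion}
 h(\M,0)=h(\M\setminus e,0)+\langle c_e\rangle\,h(\M/e,0)
 +\sum_{\{e\}\subsetneq A\subseteq E_0}\bigl(\langle c_e\rangle-\langle c_e+c_{A\setminus e}\rangle\bigr)\gamma_A.
\end{equation}
\end{theorem}
\begin{proof}
Both sides have rank $\beta(M)$, so we may work in $\W(\FF)$. Write $A'=A\setminus e$. Then
\[
 c_e+c_{A'}=\frac{\delta\,(1-b_A^2)}{(1-b_e^2)(1-b_{A'}^2)}.
\]
This function has simple zeros at $b_A=\pm1$ and simple poles at $b_e=\pm1$, and it is a unit at all other places. At $b_A=\eps$,
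\[
 \varpi^{-1}(c_e+c_{A'})\equiv-\Bigl(\frac{\delta}{b_{A'}-b_{A'}^{-1}}\Bigr)^2,
\]
which is minus a square in $\FF'$. Consider the class
\[
 \xi=h(\M,0)-h(\M\setminus e,0)+\sum_{\{e\}\subsetneq A\subseteq E_0}\langle c_e+c_{A\setminus e}\rangle\gamma_A.
\]
By Proposition~\ref{prop:residues}, $\partial^2\xi=0$ except possibly at $b_e=\pm1$. At each of these two walls,
\[
 \partial^2\xi=\rho,\qquad\text{where }\rho=\sum_{e\in A\subseteq E_0}\gamma_A.
\]
Moreover, $\partial^1\xi=0$ at $b_e=1$. Since $\gamma_{\{e\}}=h(\M/e,0)$, formula \eqref{eq:recursion} says that $\xi=\langle c_e\rangle\rho$. We show that $\xi$ and $\rho$ both vanish in the Witt ring.

We have $c_e=(1+\delta^2u_e^2)/(4u_e)$. So $\xi-\langle u_e\rangle\rho$ has no second residue at any finite place, and its first residue at $u_e=0$ vanishes. Theorem~\ref{thm:Milnor} gives
\[
 \xi=\langle u_e\rangle\rho.
\]
It remains to prove that $\rho=0$ in $\W(\FF')$. This is Lemma~\ref{lem:balance} below, whose proof uses \eqref{eq:recursion} only for ground sets smaller than $E$.
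\end{proof}

\section{Proof of the congruence formulas}\label{sec:proofs}
We prove Lemma~\ref{lem:balance}, Theorem~\ref{thm:recursion}, and the first assertion of Theorem~\ref{thm:relations} by one induction on $n$, in that order and for every choice of distinguished element. The first two subsections below do not depend on this induction.

\subsection{Jumps of indicator functions}
The base polytope $\Delta(M)$ is defined by $x_E=\rk E$ and $x_A\le\rk A$ for all $A$. Its face on $x_A=\rk A$ is $\Delta(M|A)\times\Delta(M/A)$. For disconnected $M$, both $\one_M$ and $h(\M,0)$ vanish.

Let $\cI(E)$ be the group of functions spanned by the $\one_M$, for orientable matroids $M$ on $E$ of any rank. For $\varnothing\ne A\subsetneq E$, the group $\cI(A)\otimes\cI(A^c)$ embeds in the locally constant functions on pairs $x=(x',x'')$ of generic points. For a dense set of such pairs, $A$, $A^c$ and $E$ are the only nonempty sets with integral sum. Let $x^+$ and $x^-$ be generic points very close to such an $x$, with $x^-_A<x_A<x_A^+$. Define $(\nabla_Af)(x)=f(x^-)-f(x^+)$. Then
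\begin{equation}\label{eq:jump}
 \nabla_A\one_M=\one_{M|A}\otimes\one_{M/A}-\one_{M/A^c}\otimes\one_{M|A^c}.
\end{equation}
Indeed, all terms vanish at $x$ if $x\notin\Delta(M)$. Otherwise, $x^+$ leaves $\Delta(M)$ exactly when $x_A=\rk A$, and $x^-$ leaves it exactly when $x_{A^c}=\rk A^c$. So $\nabla_A$ is a homomorphism $\cI(E)\to\cI(A)\otimes\cI(A^c)$.

The group $\cI(\{e\})$ is free on the functions of the coloop and the loop. The equation
\[
 \nabla_{\{e\}}f=\one_{\mathrm{coloop}}\otimes(f/e)-\one_{\mathrm{loop}}\otimes(f\setminus e)
\]
defines two homomorphisms $\cI(E)\to\cI(E\setminus e)$. For connected $M$, they send $\one_M$ to $\one_{M/e}$ and $\one_{M\setminus e}$.

\subsection{Snakes}
We expand $\one_M$ in series-parallel matroids. Expansions in Schubert matroids are due to Derksen--Fink \cite{DF}, with versions over flats and cyclic flats in \cite{Hampe,FSS}. Their further subdivision into series-parallel pieces, called snakes, is used in \cite{Ferroni}. We prove the version needed here.

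Fix an ordering of $E$. For an $r$-subset $J\subseteq\{2,\dots,n-1\}$, put $s_j=\#\{i\in J\mid i\le j\}$ and
\[
 \Delta_J=\{x\in[0,1]^E\mid x_E=r+1,\ \ s_j\le x_{I_j}\le s_j+1\text{ for }1\le j\le n-1\}.
\]

\begin{lemma}\label{lem:snake}
The polytope $\Delta_J$ is the base polytope of an orientable matroid $N_J$. Every orientation of $N_J$ has bounded block $(t_J)$.
\end{lemma}
\begin{proof}
For $n=2$ we have $N_J=U_{1,2}$. For $n>2$, replacing the first two coordinates by $x_{e_1}+x_{e_2}-s_2$ gives a polytope of the same kind. By induction, $N_J$ exists and arises from a smaller snake by a parallel extension if $s_2=0$, and by a series extension if $s_2=1$. So $N_J$ is connected and series-parallel. In particular it is graphic, $\beta(N_J)=1$, and all its minors have beta invariant $0$ or $1$ \cite{Bry}. The bounded block is thus the $1\times1$ matrix given by \eqref{eq:Lam}.

We have $w_A=1$ exactly when $N_J|A$ and $N_J/A$ are connected and the latter is not a loop. Equivalently, $x_A\le\rk A$ defines a facet and $|A|\le n-2$. In the coordinates $v_j=x_{I_j}-s_j\in[0,1]$, the polytope is given by $v_j\le v_{j-1}$ for $j\in J$ and $v_j\ge v_{j-1}$ for $j\notin J$, where $2\le j\le n-1$. This is the order polytope of a zigzag poset. Its facets come from the cover relations, the maximal elements and the minimal elements \cite{Stanley}. Hence the sets with $w_A=1$ are
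\begin{equation}\label{eq:facets}
 \{e_j\}\ \ (j\in J),\qquad I_j\ \ (j\notin J,\ j+1\in J),\qquad I_j^c\ \ (j\in J,\ j+1\notin J).
\end{equation}
Since $g_{I_j}g_{I_j^c}=1$, the product of the corresponding $g_A$ is $t_J$.
\end{proof}

\begin{lemma}\label{lem:expansion}
With $C$ and the orderings as in Definition~\ref{def:D}, and $J$ subject to \eqref{eq:J},
\[
 \one_M=\sum_C(-1)^{|C|}\sum_J\one_{N_J}.
\]
\end{lemma}
\begin{proof}
It suffices to evaluate at a generic $x\in(0,1)^E$ with $x_E=r+1$. For a given ordering, $x$ lies in exactly one $\Delta_J$, namely the one with $s_j=\lfloor x_{I_j}\rfloor$. Put $\psi(A)=x_A-\rk A$. This $J$ satisfies \eqref{eq:J} exactly when $\psi(F)>0$ for all $F\in C$. So the right side is the sum of $(-1)^{|C|}$ over all chains in the poset $\mathcal P$ of cyclic flats with $\psi>0$.

If $x\in\Delta(M)$, then $\mathcal P$ is empty and the sum is $1$. Otherwise, let $F_*$ maximize $\psi$ among all subsets. Since $0<x_i<1$, it is a flat without coloops, so $F_*\in\mathcal P$. For $F\in\mathcal P$, the join $F\vee F_*$ is a cyclic flat, and supermodularity gives
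\[
 \psi(F\vee F_*)\ge\psi(F\cup F_*)\ge\psi(F)+\psi(F_*)-\psi(F\cap F_*)\ge\psi(F)>0.
\]
The inequalities $F\le F\vee F_*\ge F_*$ contract the order complex of $\mathcal P$. Hence the sum is $0$.
\end{proof}

\subsection{The induction}
For $n=1$, the first assertion of Theorem~\ref{thm:relations} holds because the functions of the loop and the coloop are independent. Let $n\ge2$, and assume that $h$ defines a homomorphism on $\cI(A)$ for every smaller ground set $A$. For $e\in A\subseteq E_0$, composing $\nabla_A$ with $h(-,e)\otimes h(-,0)$ gives a homomorphism
\[
 \gamma_A\colon\cI(E)\to\GW(\FF').
\]
By \eqref{eq:jump}, it sends $\one_M$ to the class $\gamma_A$ of Section~\ref{sec:residues}.

\begin{lemma}\label{lem:balance}
For every $e\in E_0$, we have $\sum_{e\in A\subseteq E_0}\gamma_A=0$ on $\cI(E)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:expansion}, it suffices to evaluate on a snake $N_J$. For $n=2$ the only term is zero, so let $n\ge3$. Consider the tree with leaves $E$ and a path of trivalent vertices $2,\dots,n-1$, in which the three branches at $j$ have leaf sets $I_{j-1}$, $\{e_j\}$ and $I_j^c$. Call the vertices in $J$ \emph{marked}; leaves are unmarked. By \eqref{eq:facets}, $w_A=1$ exactly when $A$ is the set of leaves on the unmarked side of an edge joining a marked and an unmarked vertex. All other $w_A$ vanish.

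Walk along the path from $e$ to $0$. The nonzero terms of the sum correspond to the edges where the marking changes, with $A$ the set of leaves on the side of $e$. Such a term is $+\langle\cdot\rangle$ on entering the marked vertices and $-\langle\cdot\rangle$ on leaving them. Both signs occur equally often. It remains to check that all these rank one forms agree.

The two minors in such a term describe the facet $v_j\in\{0,1\}$ or $v_j=v_{j-1}$ of $\Delta_J$. From the inequalities for $\Delta_J$, each minor is a single coloop or a snake. Its marked tree is obtained by cutting the edge and suppressing the resulting bivalent vertex. By Lemma~\ref{lem:snake}, the form is the product of the factors $\delta t_j$, evaluated on $b_A=b_{A^c}=1$, over all marked vertices except the marked endpoint of the cut edge. Here we use that, on $b_E=1$,
\[
 \delta t_j=-\delta\,\frac{\sigma_{A_3}}{\sigma_{A_1}\sigma_{A_2}},\qquad \sigma_{A'}=b_{A'}^{-1}-b_{A'},
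\]
where $A_1,A_2,A_3$ are the branches at $j$ and $A_3$ contains the distinguished element. The square class of this expression is that of $-\delta^2\varsigma_{A_1}\varsigma_{A_2}\varsigma_{A_3}\delta^{-2}$, with $\varsigma=\sigma/\delta$ defined over $k(u)$. So it does not depend on the distinguished element.

The vertices off the path contribute factors that do not depend on the cut. Number the trivalent vertices on the path $1,\dots,m$. Let $\Lambda_i$ be the branch leaving the path at $i$, and put $A_i=\{e\}\cup\Lambda_1\cup\dots\cup\Lambda_i$ for $0\le i\le m$. Vertex $i$ has square class $\varsigma_{\Lambda_i}\varsigma_{A_{i-1}}\varsigma_{A_i}$. Let $\mathcal J$ be the set of marked vertices on the path. Up to a common constant factor, the sum in the lemma is therefore the sum of the second residues of
\[
 \Bigl\langle\prod_{i\in\mathcal J}\frac{\varsigma_{A_i}}{\varsigma_{A_{i-1}}}\Bigr\rangle,
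\]
as in Proposition~\ref{prop:residues}(b), with one wall taken from each pair $b_{A_i}=\pm1$. The individual residues need not coincide, but their sum vanishes in the Witt ring, as we now show.

We have $\varsigma_{A_i}=\varsigma_e\varsigma_{A_i\setminus e}(c_e+c_{A_i\setminus e})$ for $i\ge1$. So the displayed product is a rational function $\varphi(c)$ of $c=c_e$ over $\FF'$. Its zeros and poles are at the rational points $c=-c_{A_i\setminus e}$ and $c=\infty$, and each of these points corresponds to one pair of walls. At $c=-c_{A_i\setminus e}$, the uniformizer $\varpi$ is $-(c+c_{A_i\setminus e})$ times a square, to first order, by the computation in the proof of Theorem~\ref{thm:recursion}. At $c=\infty$ it is $c^{-1}$. The required vanishing is thus the identity
\begin{equation}\label{eq:reciprocity}
 \sum_{\lambda}\partial^2_{c-\lambda}\langle\varphi\rangle=\partial^2_{1/c}\langle\varphi\rangle\qquad\text{in }\W(\FF').
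\end{equation}
To prove it, scale $\varphi$ and remove squares, so that $\varphi$ is a monic polynomial of degree $d$ with distinct roots $\lambda\in\FF'$. The left side is the class of the form $(f_1,f_2)\mapsto\sum_\lambda f_1(\lambda)f_2(\lambda)/\varphi'(\lambda)$ on polynomials of degree less than $d$. By Lagrange interpolation, its value on $(c^i,c^j)$ is $0$ for $i+j<d-1$ and $1$ for $i+j=d-1$. Its Witt class is therefore $\langle1\rangle$ for odd $d$ and $0$ for even $d$. This is the right side of \eqref{eq:reciprocity}.

Thus agreement of the forms holds in the sense needed: the positive and the negative terms have the same sum in the Witt ring. They are equal in number, so the total vanishes in $\GW(\FF')$.
\end{proof}

This completes the proof of Theorem~\ref{thm:recursion} for the ground set $E$.

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
Fix $e\in E_0$. Through $f\setminus e$, $f/e$ and $\gamma_A(f)$, the right side of \eqref{eq:recursion} defines a homomorphism $\cI(E)\to\GW(\FF)$. It sends $\one_M$ to $h(\M,0)$ for connected $M$ by Theorem~\ref{thm:recursion}, and for disconnected $M$ because both vanish. This completes the induction. By \eqref{eq:Lam}, the exponent of $1-b_A^2$ in $\det B$ is $w_{A^c}-w_A$. This is minus the rank of $\gamma_A(\one_M)$, so it is additive in $\one_M$ as well.

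For the converse, let $k=\QQ$. A class over $\FF$ has a signature at each real point $u$ outside a hypersurface, and this function is locally constant. We show by induction on $n\ge2$ that $f\in\cI(E)$ is zero if the signature of $h(f,0)$ vanishes. For $n=2$, the group $\cI(E)$ is generated by $U_{1,2}$, whose class is $\langle1\rangle$.

Let $n\ge3$. Choose any $e\in E_0$, and fix general real values of the other variables. On the two sides of a finite wall, a class $\xi$ has signatures $\sgn\partial^1\xi\pm\sgn\partial^2\xi$. By Proposition~\ref{prop:residues}, all $\gamma_A(f)$ and $h(f\setminus e,0)$ therefore have signature zero. The signature of $\gamma_A(f)$ is the image of $\nabla_Af$ under the tensor product of the signature maps for $A$ and $A^c$. These maps take values in functions of disjoint sets of variables. By induction, $\nabla_Af=0$ for $2\le|A|\le n-2$, and $f/e=f\setminus e=0$.

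So $f$ can jump only across the hyperplanes $x_0\in\ZZ$. It is therefore constant on each slab $m<x_0<m+1$ of each hyperplane $x_E=m'$. These slabs are unbounded and $f$ has bounded support, so $f=0$.

Finally, the base polytope of a connected matroid is the closure of its generic points. Taking $\delta=1$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:relations} to the relation in Lemma~\ref{lem:expansion}. By Lemma~\ref{lem:snake},
\[
 [\delta^rB]+[\delta^rD_-]=[\delta^rD_+],\qquad\det B\,\det D_-=\det D_+.
\]
The first equation provides a congruence $X$ over $\FF$. The second shows that $\det X=\pm1$. Since $D_+$ is diagonal, we may negate a column of $X$ if necessary.
\end{proof}

\section{Specializations and counterexamples}\label{sec:special}
\subsection{The $q$-intersection matrix}
For a normal crossing affine oriented matroid, the $q$-intersection matrix $S_q$ of \cite{EM24} equals $(1-q^2)^rB|_{b_i=q}$ \cite[Section 6.3]{EM26}. Write $[m]=(1-q^{2m})/(1-q^2)$. Define $D_\pm^q$ by replacing each $t_j$ with $[m+m']/([m][m'])$, where $m$ and $m'$ are the sizes of the two sets among $I_{j-1},\{e_j\},I_j^c$ that avoid $0$.

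\begin{corollary}
For every normal crossing affine oriented matroid, $S_q\oplus D_-^q$ and $D_+^q$ are congruent over $\QQ(q)$ by a matrix of determinant one.
\end{corollary}
\begin{proof}
Take $k=\QQ(q)$ and $\delta=1$. Both $B\oplus D_-$ and $D_+$ are regular and invertible at the point where all $b_i=q$. Applying $\partial^1$ at $b_i=q$, one variable at a time, shows that their values there are congruent. Their determinants agree. Now multiply by $(1-q^2)^r$.
\end{proof}

By the reduction in \cite[Section 7]{EM26}, Theorem~\ref{thm:local} also gives the product formula for $\det S_q$ of \cite[Conjecture 1.7]{EM24} without realizability.

\begin{example}
Take four lines with normal crossings, of which only the first two are parallel. The only proper nonempty cyclic flat is $\{0,1,2\}$. For the ordering $1,2,0,3,4$, the entries of $D_+$ are $t_2t_3$, $t_2t_4$, $t_3t_4$, and $D_-=(t_2t_3)$. So $B$ is congruent to the diagonal matrix with entries
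\[
 t_2t_4=\frac{(1-b_1^2b_2^2)(1-b_3^2b_4^2)}{\prod_{i=1}^4(1-b_i^2)},\qquad
 t_3t_4=\frac{1-b_{E_0}^2}{(1-b_1^2b_2^2)(1-b_3^2)(1-b_4^2)}.
\]
Their product is the determinant found for two such arrangements in \cite[Section 7]{EM26}.
\end{example}

\subsection{Limits of the diagonal formula}
\begin{example}\label{ex:Fano}
Definition~\ref{def:D} makes sense for every matroid. Take the Fano matroid, with $k=\QQ$ and $\delta=\sqrt{-1}$, and put $u_i=\tan(3\pi/14)$. Then $c_A=\frac12\cot(3\pi|A|/7)$. In every ordering, $\delta t_2,\dots,\delta t_6$ have the signs $+,-,+,-,+$. So $\delta^2D_+$ has six negative entries, while all seven entries of $\delta^2D_-$ are negative. The same holds at nearby real points. Hence no symmetric matrix $B$ satisfies \eqref{eq:main}. Theorem~\ref{thm:main} thus obstructs orientability. Compare the obstructions from branched covers in rank three in \cite{RS}.
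\end{example}

\begin{proposition}\label{prop:K4}
If $M$ is the graphic matroid of $K_4$, then $B$ is not congruent over $\QQ(b_i\mid i\in E_0)$ to a diagonal matrix whose entries are constants times products of the $g_A$.
\end{proposition}
\begin{proof}
Here $\beta(M)=2$. Suppose that $B\cong\langle f_1,f_2\rangle$, where each $f_i$ is a constant times a product of distinct binomials $1-b_A^2$ with $A\subseteq E_0$. Work on $b_E=1$, and index the binomials by the splits $\{A,A^c\}$. By \eqref{eq:Lam}, the splits occurring in exactly one $f_i$ are the ten with an edge or a triangle as one side.

Suppose that another split occurs in both, say with $2\le|A|\le3$. The second residue at $b_A=1$ vanishes by Proposition~\ref{prop:residues}(b). So the product of the ten binomials is a constant times a square on this wall. For an edge $i\notin A$, the only other split whose binomial vanishes there along $b_i=1$ is that of $A\cup\{i\}$. Thus $A\cup\{i\}$ is a triangle or the complement of a triangle for every $i\notin A$, which is impossible. Hence only the ten splits occur.

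Suppose that an edge $e$ occurs in $f_1$. The second residue at its wall is, up to sign, the class of the $1\times1$ bounded block of $\M/e$. For each triangle $F\ni e$, this block has odd order along $b_{F\setminus e}=1$. Among the ten binomials, only that of $F$ vanishes there, so $F$ occurs in $f_1$. The same holds for $f_2$. The incidence graph of edges and triangles is connected, so one of $f_1,f_2$ is constant. This constant is positive, because $B$ is positive definite for small real $b$.

However, $B$ is negative definite on an open set. Put $b_i=\exp(-a_i)$, with $a_i=5,-4,-4$ on one triangle and $a_i=1$ on the other edges. The sign of $t_j$ is that of $-a_{I_{j-1}}a_{e_j}a_{I_j^c}$. For the ordering with weights $1,1,1,5,-4,-4$, the signs of $t_2,\dots,t_5$ are $+,+,+,-$. So $D_+$ has three negative entries. The matrix $D_-$ has one entry $t_2t_3$ for each triangle, and only the triangle with weights $5,-4,-4$ gives a negative one. By Theorem~\ref{thm:main}, $B$ has two negative eigenvalues near this point, a contradiction.
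\end{proof}

\end{document}
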